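\documentclass[12pt,oneside]{article}

\usepackage[scale=0.7]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{breaklinks,colorlinks=true,linkcolor=[rgb]{0.45,0.0,0.0},citecolor=[rgb]{0,0,0.45}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{versiontwo}{Theorem 1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}

\title{Shadows and Heights of a Closed Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dobbins, Kim, Montejano, and Rold\'an-Pensado proved that a simple closed curve in Euclidean $d$-space cannot project to a simple path in each of three linearly independent directions.
We give a short proof of this theorem.
Two such projections force a height function on the curve to reach its minimum and maximum alternately at four points, and a third draws the curve in the plane, where this cannot happen.
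The proof uses the intermediate value theorem and an elementary fact about crossing paths, and it applies directly to every topological embedding of the circle.
\end{abstract}

\section{Introduction}

The \emph{shadow} of a set $C\subset\R^d$ in the direction of a nonzero vector $v$ is its orthogonal projection to $v^\perp$.
The shadows in the directions of the standard basis vectors $e_1,\dots,e_d$ are its \emph{coordinate shadows}.
A round circle in the plane spanned by $e_1$ and $e_2$ casts a segment in each of these two directions.
Dobbins, Kim, Montejano, and Rold\'an-Pensado \cite{DKMR} showed that no simple closed curve does better.

\begin{theorem}[version 1]\label{thm:curve}
At most two of the coordinate shadows of a simple closed curve in $\R^d$ are simple paths.
\end{theorem}

We prove their theorem in its coordinate-free form, which contains version~1 as a special case.

\begin{versiontwo}[version 2]
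Let $C$ be a simple closed curve in $\R^d$, and let $v_1,v_2,v_3\in\R^d$ be linearly independent.
Then the shadows of $C$ in the directions $v_1,v_2,v_3$ are not all simple paths.
\end{versiontwo}

No regularity of the curve is assumed.
The proof comes down to finding four points on $C$ and two disjoint arcs between them that have to cross.

\subsection{Background}

The subject goes back to a question of H.~W.~Lenstra, prompted by Oskar's puzzle cube: can the three coordinate shadows of a simple closed curve in $\R^3$ all be trees?
A curve found by J.~R.~Rickard shows that they can; see Winkler \cite{Win}.
Bose, De~Carufel, Dobbins, Kim, and Viglietta \cite{BDDKV} proved that they cannot all be paths.
Their proof studies \emph{strands}, the minimal subpaths joining the two extremes of a coordinate, and ends with a case analysis of the strands of one shadow.
That last step uses the Jordan curve theorem in the plane containing the shadow, so it needs $d=3$.

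The proof for all $d$ in \cite{DKMR} takes another route.
Each shadow defines a relation on the curve, and the composition of the three relations is shown to have a fixed point.
This involves polygonal approximation, fiber products of graphs as in the mountain climbing problem \cite{GPY}, a parity argument for degrees of curves in a torus, and a passage to the limit.
A separate lemma then rules out the fixed point.

The present proof needs none of this machinery, but it borrows an idea from each paper.
Lemma~\ref{lem:heights} below is a variant of \cite[Lemma~2]{BDDKV} and \cite[Lemma~2]{DKMR}, both of which compare two shadows at the points where the curve first reaches a given level.
The map that flattens the cylinder over a path appears in the proof of \cite[Claim~7]{DKMR}, where it serves to construct polygonal approximations.
The new step is to obtain the contradiction from the flattened curve itself, which lies in a plane whatever the value of $d$.

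\subsection{Organization and structure of proof}

We measure height by a linear function that vanishes on $v_2$ and $v_3$.
In Section~\ref{sec:heights} we show that if the second and third shadows are paths, then heights must repeat along the curve.
Section~\ref{sec:intuition} illustrates this with an example and is not needed for the proof.
In Section~\ref{sec:proof} we deduce that the curve visits its lowest and highest levels in the order low, high, low, high, and that this is impossible when the first shadow is also a path.

\subsection{Notation and Terminology}

Let $\I=[0,1]$.
A \emph{simple path}, or just a \emph{path}, is a set homeomorphic to $\I$, and a \emph{simple closed curve} is a set homeomorphic to a circle.
Points of such a curve are \emph{in cyclic order} if we meet them in that order on going once around it in one of the two directions.

Fix a simple closed curve $C\subset\R^d$ and linearly independent vectors $v_1,v_2,v_3$, and let $\pi_i$ be the orthogonal projection to $v_i^\perp$.
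Choose a linear function $h:\R^d\to\R$, the \emph{height}, with $h(v_1)=1$ and $h(v_2)=h(v_3)=0$.
For the first three coordinate directions, one can take $h(x)=x_1$.

When $\pi_i(C)$ is a path, let $f_i:C\to\I$ be $\pi_i$ followed by a homeomorphism from $\pi_i(C)$ to $\I$.
Then $f_i$ is continuous, and $f_i(x)=f_i(y)$ exactly when $x-y$ is a multiple of $v_i$.
So for $x,y\in C$, whenever the functions involved are defined,
\begin{align}
f_2(x)=f_2(y)\ \text{ or }\ f_3(x)=f_3(y) &\quad\Longrightarrow\quad h(x)=h(y), \label{eq:height}\\
f_2(x)=f_2(y)\ \text{ and }\ f_3(x)=f_3(y) &\quad\Longrightarrow\quad x=y, \label{eq:two}\\
f_1(x)=f_1(y)\ \text{ and }\ h(x)=h(y) &\quad\Longrightarrow\quad x=y. \label{eq:flat}
\end{align}

\section{Heights and two shadows}\label{sec:heights}

The second and third shadows enter the proof only through the following lemma.

\begin{lemma}\label{lem:heights}
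Suppose $\pi_2(C)$ and $\pi_3(C)$ are paths.
Let $q\in C$, and let $c\neq h(q)$ be a height attained at two or more points of $C$.
Then $q$ is one of four distinct points $q,p,q',p'$, in cyclic order on $C$, such that
\[ h(p)=h(p')=c \qquad\text{and}\qquad h(q')=h(q). \]
\end{lemma}

\begin{proof}
Walk along $C$ from $q$ in each direction until the height first equals $c$, and call the two stopping points $p$ and $p'$.
They are distinct because $c$ is attained at least twice.
They cut $C$ into two open arcs $A$ and $B$, where $q\in A$ and no point of $A$ has height $c$.

By \eqref{eq:two}, we can choose $f\in\{f_2,f_3\}$ with $f(p)\neq f(p')$.
Let $J$ be the open interval between these two values.
Both arcs run from $p$ to $p'$, so the intermediate value theorem gives $J\subset f(A)$ and $J\subset f(B)$.
By \eqref{eq:height}, the interval $f(A)$ contains neither $f(p)$ nor $f(p')$, and therefore
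\[ f(A)=J\subset f(B). \]
Hence $f(q')=f(q)$ for some $q'\in B$, and $h(q')=h(q)$ by \eqref{eq:height}.
\end{proof}

\section{Intuition}\label{sec:intuition}

Consider the saddle curve $(\cos 2\theta,\cos\theta,\sin\theta)$ in $\R^3$, with height $x_1$.
Its second and third coordinate shadows are arcs of the parabolas $x_1=1-2x_3^2$ and $x_1=2x_2^2-1$.
The curve is highest at $\theta=0,\pi$ and lowest at $\theta=\pi/2,3\pi/2$, so its extremes alternate.
Lemma~\ref{lem:heights} will show that such alternation always occurs when these two shadows are paths and the height is not constant.

The saddle curve has room to alternate because its first shadow is a circle, so that it winds around a tube.
If the first shadow were a path, the curve would instead lie on a curtain, which can be laid flat without changing heights.
On a flat curtain, two of the four arcs between the extremes would cross, as in Figure~\ref{fig:cross}.

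\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[black!35] (0,0) circle (1.2);
\draw[red!60!black,very thick] (225:1.2) arc (225:315:1.2);
\draw[blue!60!black,very thick] (45:1.2) arc (45:135:1.2);
\fill (225:1.2) circle (2pt) node[below left] {$q$};
\fill (315:1.2) circle (2pt) node[below right] {$p$};
\fill (45:1.2) circle (2pt) node[above right] {$q'$};
\fill (135:1.2) circle (2pt) node[above left] {$p'$};
\node at (0,0) {$C$};

\draw[->] (1.9,0) -- node[above] {$\eta=(f_1,h)$} (4.1,0);

\draw[black!35] (4.5,1.2) -- (9.5,1.2);
\draw[black!35] (4.5,-1.2) -- (9.5,-1.2);
\node[right] at (9.5,1.2) {$M$};
\node[right] at (9.5,-1.2) {$m$};
\draw[red!60!black,very thick] (5.5,-1.2) .. controls (5.7,0.4) and (8.3,-0.4) .. (8.5,1.2);
\draw[blue!60!black,very thick] (8.5,-1.2) .. controls (7.3,-0.9) and (6.7,0.9) .. (5.5,1.2);
\fill (5.5,-1.2) circle (2pt) node[below] {$\eta(q)$};
\fill (8.5,-1.2) circle (2pt) node[below] {$\eta(q')$};
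\fill (5.5,1.2) circle (2pt) node[above] {$\eta(p')$};
\fill (8.5,1.2) circle (2pt) node[above] {$\eta(p)$};
\end{tikzpicture}
\caption{Two disjoint arcs of $C$ whose flattened images must cross.}
\label{fig:cross}
\end{figure}

\section{The General Case of Theorem \ref{thm:curve}}\label{sec:proof}

\subsection{Crossings in a strip}

The next lemma is classical; a close relative is used in \cite{Mae}.
For completeness we include the standard proof.
It relies on the fact that a continuous, nowhere zero complex function on a square has a continuous argument \cite[Proposition~1.33]{Hat}.

\begin{lemma}\label{lem:cross}
Let $\alpha,\beta:\I\to\R\times[m,M]$ be continuous maps that both start on the bottom line of the strip and end on the top line.
If $\alpha(0)$ is strictly to the left of $\beta(0)$ and $\alpha(1)$ is strictly to the right of $\beta(1)$, then their images meet.
\end{lemma}

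\begin{proof}
Identify $\R^2$ with $\mathbb{C}$.
If the images are disjoint, then $w(s,t)=\alpha(s)-\beta(t)$ has a continuous argument $\theta:\I^2\to\R$.
The number $w(1,1)$ is a positive real, so we may take $\theta(1,1)=0$, while $w(0,0)$ is a negative real.
Go from $(1,1)$ to $(0,0)$ along the sides $s=1$ and $t=0$.
Here $\operatorname{Im}w\geq0$, so $\theta$ stays in $[0,\pi]$ and $\theta(0,0)=\pi$.
Along the other two sides $\operatorname{Im}w\leq0$, so $\theta$ stays in $[-\pi,0]$ and $\theta(0,0)=-\pi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}

Suppose that $\pi_1(C)$, $\pi_2(C)$, and $\pi_3(C)$ are all paths.
Let $m$ and $M$ be the minimum and maximum of $h$ on $C$.
By \eqref{eq:flat}, the continuous map
\[ \eta=(f_1,h):C\to\R\times[m,M] \]
is injective.
A circle does not embed in a line, so $m<M$.

Any height $c$ with $m<c<M$ is attained at least twice, once on each of the two arcs from a lowest point to a highest point.
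Lemma~\ref{lem:heights}, applied to such a $c$ and a highest point, shows that $M$ is also attained at least twice.
We can therefore apply the lemma again, to $c=M$ and a lowest point.
This gives distinct points $q,p,q',p'$ in cyclic order with
\[ h(q)=h(q')=m \qquad\text{and}\qquad h(p)=h(p')=M. \]

Exchanging the names of $q$ and $q'$, or of $p$ and $p'$, leaves the points in cyclic order.
Since $\eta$ is injective, we may thus assume that $f_1(q)<f_1(q')$ and $f_1(p)>f_1(p')$.
Among the four closed arcs into which these points divide $C$, the arc from $q$ to $p$ is disjoint from the arc from $q'$ to $p'$.
By Lemma~\ref{lem:cross}, their images under $\eta$ meet.
This contradicts the injectivity of $\eta$. \qed

\section{Conclusion}

\subsection{Open Questions}

The following questions from the earlier papers are not settled by this argument.
\begin{enumerate}
\item If all three coordinate shadows of a simple closed curve in $\R^3$ are trees, must each have at least two branch points? This is conjectured in \cite{BDDKV}.
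\item For $k\geq2$, how many coordinate shadows of a $k$-sphere embedded in $\R^d$ can be $k$-balls? This is asked in \cite{DKMR}.
\end{enumerate}

\subsection{Difficulties of Generalization}

The proof uses the linear order of a path in two places.
In Lemma~\ref{lem:heights}, it confines the shadow of $A$ to the interval $J$, whereas in a tree that shadow could enter a side branch that the shadow of $B$ never visits.
In Section~\ref{sec:proof}, it makes the cylinder over the first shadow planar, which fails as soon as that shadow has a branch point.

\end{document}
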